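\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}

\title{Degeneracy divisors and a characterization of the Feigin--Odesskii Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $E$ be a complex elliptic curve and $L$ a line bundle of degree $N$ on $E$. The projective space $\P\Ext^1(L,\O)$ carries the Poisson structure $q_{N,1}(E)$ of B.~Feigin and A.~Odesskii \cite{FO}, the classical limit of a Sklyanin algebra. A.~Polishchuk \cite{P} obtained it from a Poisson structure on the moduli of morphisms between two bundles on $E$. In this paper we prove a converse for all odd $N\ge5$: a Poisson structure on $\P^{N-1}$ which degenerates as little as possible comes from this construction. No elliptic curve and no symmetry are given in advance.

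More precisely, let $\si$ be a generically symplectic Poisson structure on $\P^{2m}$, $m\ge2$. M.~Gualtieri and B.~Pym \cite{GP} showed that its degeneracy divisor $D$ is singular in codimension at most $2$, so at best $D$ is normal. A conjecture of A.~Bondal \cite{Bo} predicts that for $k<m$ the locus where $\si$ has rank at most $2k$ has dimension at least $2k+1$ (see \cite{DPPT} for its present state). We prove that if $D$ is normal and these loci are no larger than predicted, then $\si=q_{2m+1,1}(E)$. The same conclusion holds if $D$ is normal and has no double points. This second condition can be checked on a general surface section of $D$.

Poisson structures on $\P^3$ are classified in \cite{CL}, \cite{LPT}. R.~Lima and J.~V.~Pereira \cite{LP} characterized the toric structures on $\P^{2m}$ by the condition that $D$ has simple normal crossings. Pym \cite{Py} began the study of normal $D$. He proved that $q_{5,1}$ is the only structure on $\P^4$ for which $D$ is normal and the modular vector field satisfies a transversality condition at its singular points. We extend this theorem to all even dimensions, and we show that the transversality follows from normality. In higher dimensions it was known that the family $q_{2m+1,1}$ is stable under small deformations \cite{PS}.

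For $q_{2m+1,1}(E)$ the divisor $D$ and its singular locus are secant varieties of $E$, whose Pfaffian and determinantal equations are described in \cite{BH}, \cite{Fi}. We recover such equations from the Poisson structure. The residue of the symplectic form forces $D$ to be log canonical, and this makes its reduced singular locus arithmetically Cohen--Macaulay. A degree count then shows that the closures of the general symplectic leaves in $D$ are linear determinantal varieties parametrized by an elliptic curve. Their syzygies identify $\P^{2m}$ with $\P\Hom(A,B)$ for two stable bundles $A$ and $B$, and the Fourier transforms of \cite{P} finish the proof.

We do not know whether normality of $D$ alone is enough when $m\ge3$. We do not treat non-normal divisors, such as that of $q_{5,2}$.

\section{Degeneracy loci}

Fix $m\ge2$ and put $N=2m+1$, $X=\P^{2m}$. Let $\si$ be a Poisson structure on $X$ with $\si^m\ne0$. The zero divisor of $\si^m$ is a hypersurface $D=(f=0)$ of degree $N$. Denote by $D_{2k}$ the locus where $\si$ has rank at most $2k$.

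\begin{thm}\label{main}
Assume that $D$ is normal. Then the following conditions are equivalent:

{\rm(i)} $(X,\si)$ is isomorphic to $(\P\Ext^1(L,\O),q_{N,1}(E))$ for some elliptic curve $E$, line bundle $L$ of degree $N$ and trivialization of $\omega_E$;

{\rm(ii)} $\dim D_{2k}\le 2k+1$ for $0\le k<m$;

{\rm(iii)} $D$ has no points of multiplicity $2$.

\noindent For $m=2$ these conditions always hold.
\end{thm}

For $q_{N,1}(E)$ the divisor $D$ is normal and $D_{2k}$ is the union of the secant $k$-planes of $E$ (see \cite{FO}, \cite{GP}, \cite{Py}). So (i) implies (ii). We prove that (iii) implies (i) in sections \ref{triple} and \ref{bundles}. In section \ref{other} we prove that (iii) holds if (ii) holds or $m=2$.

From now on $D$ is normal, hence irreducible. Let $Z$ be its reduced singular locus, $D^\circ=D\setminus Z$ and $U=X\setminus D$. By \cite{GP} (see also \cite[\S3.1]{Py}) the scheme $\Sigma$ defined by the partial derivatives of $f$ has pure codimension $3$ in $X$ and has a resolution
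$$0\to\O(-2N)\to\O(-N-1)^N\to\O(-N+1)^N\to\O\to\O_\Sigma\to0.$$
Thus $\Sigma$ is arithmetically Cohen--Macaulay (ACM), and
\begin{equation}\label{degree}
\deg\Sigma=N(N^2-1)/3.
\end{equation}

We will use the following general facts.

(a) Let $\Delta$ be an effective $\mathbb Q$-divisor on a smooth quasi-projective variety $X'$ such that $(X',\Delta)$ is log canonical (lc). Then minimal lc centres have rational singularities \cite{Ka}, and unions of lc centres are Du Bois \cite{KK}, hence seminormal. If $X'$ is projective and $-(K_{X'}+\Delta)$ is ample, then $H^i(\II_W)=0$ for $i>0$ and every lc centre $W$ \cite{Fu}.

(b) If $(X,D)$ is lc, then a form on $U$ with logarithmic poles along $D^\circ$ has logarithmic poles on every log resolution \cite{GKKP}. On a normal crossings compactification, a global logarithmic form which is exact on the open part is zero \cite{De}.

(c) If $(R,\mathfrak m)$ is a local ring essentially of finite type over $\C$ and $R_{\rm red}$ is Du Bois, then $H^i_{\mathfrak m}(R)\to H^i_{\mathfrak m}(R_{\rm red})$ is surjective for all $i$ \cite{MSS}.

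(d) For a smooth locally closed subvariety of a projective space, the inclusion of a general $k$-dimensional linear section is $k$-connected \cite{GM}.

\section{The residue form}

The form $\Om=\si^{-1}$ has a logarithmic pole along $D^\circ$. Its residue $\alpha$ is a closed $1$-form on $D^\circ$. Define the Hamiltonian vector field $\xi_g$ by $i_{\xi_g}\Om=-dg$. For a local equation $f$ of $D$ the {\it modular vector field} $\nu=\xi_{\log f}$ is holomorphic and tangent to $D$. Taking residues we get
$$\alpha(\nu)=1,\qquad \alpha(\xi_g)=0\ \text{ for holomorphic } g.$$
We call an irreducible closed subvariety of $D$ {\it invariant} if all modular vector fields are tangent to it. Then all Hamiltonian fields are tangent to it as well.

\begin{lem}\label{ext}
The form $\alpha$ extends to a holomorphic form on a resolution $\wt D$ of $D$.
\end{lem}

\begin{proof}
The classes of the exceptional divisors are independent in $H^2(\wt D,\C)$, so $H^1(\wt D,\Z)=H^1(D^\circ,\Z)$. A general plane section $C$ of $D$ lies in $D^\circ$. By (d), $H^1(\wt D)\to H^1(C)$ is an injective morphism of Hodge structures. Since $\alpha|_C$ is holomorphic, $\alpha=\beta+dg$ with $\beta\in H^0(\Om^1_{\wt D})$. The function $g$ is holomorphic on $D^\circ$, hence constant by normality.
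\end{proof}

The next lemma is a relative form of the classical fact that a vector field on a projective variety which lifts to an ample line bundle is killed by all holomorphic $1$-forms.

\begin{lem}\label{form}
Let $W\subset D$ be an irreducible closed subvariety. Assume that on some open subset of $X$ meeting $W$ there is a holomorphic vector field $\xi$, tangent to $D$ and to $W$, with $\alpha(\xi)=1$. Then a resolution of $W$ has a non-zero holomorphic $1$-form. In particular, $W$ is not a point.
\end{lem}

\begin{proof}
Take the functorial resolution $\wt D\to D$, a component of the preimage of $W$ which dominates $W$, and the functorial resolution $\wt W$ of this component. The centres of all the blow-ups are preserved by the local flow of $\xi$. Hence over the given open set $\xi$ lifts to $\wt W$, and also to a line bundle $\mathcal A$ on $\wt W$ which is relatively ample for $p:\wt W\to W$. We have $\alpha(\xi)=1$ on $\wt W$ by Lemma \ref{ext}. If $\Theta$ is a Chern form of $\mathcal A$, then $i_\xi\Theta=\bar\partial\mu$ for a smooth function $\mu$.

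Let $r$ be the relative dimension of $p$. The direct image $\beta=p_*(\alpha\wedge\Theta^r)$ defines a closed $(1,0)$-current on a resolution of $W$, that is, a holomorphic $1$-form. At a general point with fibre $\Phi$ we have
$$\beta(\xi)=\int_\Phi\Theta^r-r\int_\Phi\alpha\wedge\bar\partial\mu\wedge\Theta^{r-1}=\int_\Phi\Theta^r>0.\qedhere$$
\end{proof}

Applying the lemma to $\nu-\xi_g$ we see that
\begin{equation}\label{transv}
\nu(x)\notin\im\si(x)\quad\text{for every }x\in D.
\end{equation}

Recall that the simple elliptic surface singularities in $\C^3$ are $\wt E_6$, $\wt E_7$ and $\wt E_8$, with Milnor numbers $8$, $9$ and $10$ \cite{Sa}. The first is the cone over a smooth plane cubic. The other two are double points.

\begin{prop}\label{lc}
The pair $(X,D)$ is lc. The singularities of a general surface section of $D$ are simple elliptic. The scheme $Z$ is ACM.
\end{prop}

\begin{proof}
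Suppose that the log canonical threshold $c$ of $D$ is less than $1$, and let $W$ be a minimal lc centre of $(X,cD)$. It is invariant, since local flows preserving $D$ lift to a functorial log resolution. By (a), $W$ has rational singularities and $H^1(\O_W)=0$. This contradicts Lemma \ref{form}.

Let $x\in Z$. We claim that $\alpha$ is not of the form $dh|_D$ with $h$ holomorphic near $x$. Otherwise $\Om_0=\Om-d\log f\wedge dh$ is holomorphic, and the volume form
$$f\Om^m=m\,df\wedge dh\wedge\Om_0^{m-1}+f\Om_0^m$$
vanishes at $x$, which is absurd. If $\alpha$ vanished on all components of the fibre of $\wt D$ over $x$, then its local primitives vanishing on this fibre would glue to such an $h$. So the resolution of each singular point of a general surface section contains a non-rational curve. A normal Gorenstein lc surface singularity with this property is simple elliptic.

It follows that the components of $Z$ are lc centres of $(X,D)$. Since $\deg f=N$, blowing up the origin shows that $(\C^N,(f=0))$ is lc too. So the affine cone over $Z$ is Du Bois. It is the reduction of the cone over $\Sigma$, which is Cohen--Macaulay. Now apply (c) at the vertex.
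\end{proof}

\section{Triple points}\label{triple}

In this section and the next we assume (iii). Take general linear subspaces $\P^3\subset\P^4\subset X$ and put
$$S=D\cap\P^3,\qquad Z_0=Z\cap\P^3,\qquad \Gamma=Z\cap\P^4.$$
The singularities of $S$ are of type $\wt E_6$. They are resolved by the blow-up $\wt S\to S$ of $Z_0$, whose exceptional divisor $G$ is a disjoint union of smooth cubics. If $H$ is the hyperplane class, then $K_{\wt S}=(N-4)H-G$.

\begin{lem}\label{gor}
One has $\omega_\Gamma\simeq\O_\Gamma(N-5)$. The Albanese varieties of $\wt S$ and $\wt D$ are the same elliptic curve $E$, and every component of $G$ maps isomorphically onto $E$.
\end{lem}

\begin{proof}
By Lemma \ref{ext} we have $0\ne H^1(K_{\wt S})=H^1(\P^3,\II_{Z_0}(N-4))$. As $\Gamma$ is ACM, this space embeds into $H^1(\O_\Gamma(N-5))$. Hence $\omega_\Gamma(5-N)$ has a section $\theta\ne0$.

The curve $\Gamma$ is connected and seminormal. So at a singular point it is the union of the first $r$ coordinate axes for some analytic coordinates $x_1,\dots,x_4$. Let $C$ be the normalization of a component of $\Gamma$. Let $e$ be its degree, $g$ its genus, and $b$ the number of its points over singular points of $\Gamma$. The normal bundle $\mathcal N$ of the immersion $C\to\P^4$ has degree $5e+2g-2$. The cubic part of $f$ along $C$ is a section of $(S^3\mathcal N^*)(N)$. Its discriminant $\delta$ is a non-zero section of $(\O(N)\otimes\det\mathcal N^{*})^{12}$.

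We estimate the order of $\delta$ along the $x_1$-axis at a singular point. A monomial $x^a$ of $f$ satisfies $\sum_{j\ne i}a_j\ge3$ for each $i\le r$. In the cubic part $a_2+a_3+a_4=3$, so $a_1\ge a_i$ for $2\le i\le r$. Put $u_i=x_1^{1/(r-1)}x_i$ for $2\le i\le r$ and $u_i=x_i$ for $i>r$. The cubic part becomes a form $F(u_2,u_3,u_4)$ with coefficients holomorphic in $x_1^{1/(r-1)}$, and $\delta=x_1^{12}\operatorname{disc}F$. At $x_1=0$ only the monomials with $a_2=\dots=a_r$ can survive in $F$, so for $r\ge3$ this cubic is singular. Thus $\delta$ has order at least $12$, with equality only if $r=2$ and $F|_{x_1=0}$ is smooth. Counting the zeros of $\delta$ we get
\begin{equation}\label{subadj}
2g-2+b\le(N-5)e.
\end{equation}

On $C$ the section $\theta$ has at most simple poles at the $b$ points and no other poles. So if $\theta|_C\ne0$, then \eqref{subadj} is an equality. In this case $\theta|_C$ has no zeros and has a pole at each of the $b$ points, these points lie over nodes, and $\delta$ has no other zeros. The residue condition at the nodes shows that $\theta$ is non-zero on the adjacent components. By connectedness $\Gamma$ is nodal and $\theta$ trivializes $\omega_\Gamma(5-N)$.

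At a node $f\in(x_1x_2,x_3,x_4)^3$. By what we have proved, the exceptional divisor of the blow-up $D'$ of $D\cap\P^4$ along $\Gamma$ is a smooth family of cubics over $\Gamma$. It is a Cartier divisor with smooth complement, so the singularities of $D'$ have the form $x_1x_2=h(s,t)$ with $h\neq0$. They are rational, hence the Albanese map is a morphism on $D'$. Since $\Gamma$ is connected, the groups $H_1(\cdot,\Z)$ of all the cubics have the same image in $H_1$ of the Albanese variety.

By (d), applied to $D^\circ$, this variety is also the Albanese variety of $\wt S$ and of $\wt D$. The hypersurface $S$ is simply connected, so $H_1(G,\Z)$ generates $H_1(\wt S,\Z)$. Hence $H_1$ of a single cubic maps onto $H_1$ of the Albanese variety. The latter is non-zero, so this map is an isomorphism.
\end{proof}

\begin{lem}\label{forms}
One has $\deg Z=\binom{m+2}3+\binom{m+1}3$. No surface of degree less than $m$ contains $Z_0$, and no surface of degree less than $2m$ is singular at all points of $Z_0$.
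\end{lem}

\begin{proof}
By Lemma \ref{gor} the homogeneous coordinate ring of $\Gamma$ is Gorenstein. Its Artinian reduction is a quotient of a polynomial ring in three variables, with socle in degree $N-3=2m-2$. So its Hilbert function satisfies $h_i=h_{2m-2-i}\le\binom{i+2}2$, and
$$\deg Z=\sum h_i\le\binom{m+2}3+\binom{m+1}3=\frac{N(N^2-1)}{24}.$$
On the other hand, $\Sigma\cap\P^3$ is contained in the singular scheme of $S$, which has length $8$ at each point. So \eqref{degree} gives the opposite inequality. Therefore $h_i=\binom{i+2}2$ for $i<m$, and the homogeneous ideal $I$ of $Z_0$ is zero in degrees less than $m$.

By a theorem of J.~Herzog \cite{He}, the square of a height $3$ Gorenstein ideal in a regular ring is perfect, provided the ideal is generically a complete intersection. Hence $I^2$ is saturated. This gives the last assertion.
\end{proof}

Let $\rho:\wt S\to E$ be the Albanese map and $C_t$ its fibre over $t$. It meets each component of $G$ transversally at one point, so it embeds into $\P^3$.

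\begin{lem}\label{curves}
For every $t\in E$ there is a resolution
$$0\to\O(-m-1)^m\to\O(-m)^{m+1}\to\II_{C_t}\to0.$$
\end{lem}

\begin{proof}
For $\eta\in\Pic^0(E)$ put $M_j(\eta)=\O_{\wt S}(jH-G)\otimes\rho^*\eta$. Then
$$\chi(M_j(\eta))=\binom{j+3}3+\binom{2m-j}3-\deg Z,$$
which equals $0$ for $j=m-2,m-1$ and equals $N$ for $j=m$. If $\eta\not\simeq\O$, then $\rho^*\eta$ has no cohomology on $G$. In this case $M_j(\eta)$ and $\O(jH)\otimes\rho^*\eta$ have the same cohomology, and
$$H^2(M_j(\eta))^*\simeq H^0(M_{2m-3-j}(\eta^{-1})).$$

The product of non-zero sections of $M_i(\eta)$ and $M_j(\eta^{-1})$ gives a surface of degree $i+j$ singular along $Z_0$. So $i+j\ge2m$ by Lemma \ref{forms}. It follows that $H^0(M_{m-1}(\eta))=0$ for general $\eta$. Then $H^2(M_m(\eta))=0$ and $H^0(M_m(\eta))\ne0$ for general $\eta$. By semicontinuity $H^0(M_m(\eta))\ne0$ for all $\eta$, and therefore $H^0(M_{m-1}(\eta))=0$ for all $\eta$.

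Let $j=m-2$ or $m-1$. We have shown that $\O(jH)\otimes\rho^*\eta$ has no cohomology for $\eta\not\simeq\O$. Hence the sheaves $R^i\rho_*\O(jH)$ are iterated extensions of copies of $\O_E$. The dual of $R^1\rho_*\O(jH)$ is $\rho_*M_{2m-3-j}(\O)$. It has no sections by Lemma \ref{forms}, so it is zero.

An iterated extension of copies of $\O_E$ is trivial if multiplication by a generator of $H^1(\O_E)$ is injective on its sections. For $\rho_*\O(jH)$ this map, followed by restriction to $G$, is the evaluation of forms of degree $j$ on $Z_0$. It is injective, so $\rho_*\O(jH)=H^0(\O_{\P^3}(j))\otimes\O_E$. By base change, $\II_{C_t}(m-2)$ and $\II_{C_t}(m-1)$ have no cohomology.

So $\II_{C_t}$ is $m$-regular, and a general plane section of $C_t$ lies on no curve of degree less than $m$. The latter shows that $H^1(\II_{C_t}(j-1))$ embeds into $H^1(\II_{C_t}(j))$ for $j<m$. Thus $C_t$ is ACM and its ideal has a linear resolution. The ranks are determined by $c_1(\II_{C_t})=0$.
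\end{proof}

\section{Morphisms of bundles}\label{bundles}

Denote the Albanese map $D^\circ\to E$ also by $\rho$. Let $\FF\subset X\times E$ be the closure of its graph.

\begin{lem}\label{family}
There are bundles $A$ and $B$ on $E$, of ranks $m$ and $m+1$ and both of degree $-N$, and a resolution
$$0\to\O(-m-1)\boxtimes A\stackrel{\phi}{\longrightarrow}\O(-m)\boxtimes B\stackrel{\psi}{\longrightarrow}\II_\FF\to0.$$
All indecomposable summands of $A$ and $B$ have negative degree.
\end{lem}

\begin{proof}
Let $F_t\subset D$ be the closure of the divisor $\rho^{-1}(t)$. The sheaf $\O_D(-F_t)$ and its restrictions to general linear sections are reflexive. On a surface section its module of twisted global sections is Cohen--Macaulay by Lemma \ref{curves}. This property lifts from a hyperplane section of dimension at least $2$. Indeed, $H^1$ of a reflexive sheaf vanishes in very negative twists, hence in all twists by the restriction sequence, and then all sections lift. So every $F_t$ has a resolution of the same shape as $C_t$.

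The family $\FF$ is flat over $E$. Its fibres contain the $F_t$, with equality for general $t$. Comparing Hilbert polynomials we get equality for all $t$. The generators and the syzygies of the ideals of $F_t$ now form the bundles $B$ and $A$.

For $x\notin D$ we get an exact sequence
\begin{equation}\label{seq}
0\to A\stackrel{\phi(x)}{\longrightarrow}B\stackrel{\psi(x)}{\longrightarrow}\O_E\to0,
\end{equation}
so $\deg A=\deg B$. The restriction of $\operatorname{ch}_2(\II_\FF)=-[\FF]$ to $\P^1\times E$ gives $(m+1)\deg A-m\deg B=-N$. Finally, $B$ is a subbundle of a trivial bundle, and $H^0(B)=0$ because no form of degree $m$ vanishes on $D$. So $B\otimes\eta$ and $A\otimes\eta$ have no sections for any $\eta\in\Pic^0(E)$, which gives the last assertion.
\end{proof}

We have obtained a linear family of morphisms $A\to B$. The non-degeneracy of $\Om$ shows that it is complete.

\begin{prop}\label{stable}
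The bundles $A$ and $B$ are stable, and $\phi:\C^N\to\Hom(A,B)$ is an isomorphism.
\end{prop}

\begin{proof}
We use hats for preimages in $\C^N\setminus 0$. Let $\mathcal H$ be the variety of all pairs of maps forming an exact sequence $0\to A\to B\to\O\to0$. The connected group $\mathbf G=\Aut A\times\Aut B$ acts on it, and \eqref{seq} gives a map $\hat U\to\mathcal H$. First we show that $[\Om]$ is pulled back from $\mathcal H$.

The $C^\infty$ splittings of a sequence form a contractible space, and each gives an isomorphism $A\oplus\O\to B$. Comparing it with a fixed $C^\infty$ isomorphism we get a class $\kappa$ in the topological $K$-group $K^{-1}(\mathcal H\times E)$. Let $\zeta$ be the component of $\operatorname{ch}\kappa$ in $H^2(\mathcal H)\otimes H^1(E)$.

Using a partition of unity, lift the section $f$ of $\II_\FF$ to a $C^\infty$ section $s$ of $B$ over $\hat X\times E$. Then $s/f$ splits \eqref{seq}, and the scalar factor $f$ does not affect $\zeta$. The map $(\phi,s):A\oplus\O\to B$ has determinant $f$ up to a unit. Its cokernel on $\hat D^\circ\times E$ is the line bundle $\II_\FF/(f)=\O(-\FF)$. Hence the residue of the pull-back of $\zeta$ is, up to sign, the $H^1\otimes H^1$ component of the class of the graph of $\rho$. The form $\alpha$ is pulled back from $E$. The residue map $H^2(\hat U)\to H^1(\hat D^\circ)$ is injective, since $Z$ has codimension $3$. So $[\Om]$ is the pull-back of the contraction $\zeta_0$ of $\zeta$ with some class in $H_1(E,\C)$.

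The class $\kappa$ is additive under composition of isomorphisms. So the action map pulls $\zeta_0$ back to $1\otimes\zeta_0+\epsilon\otimes1$, where $\epsilon\in H^2(\mathbf G,\C)$ is primitive. A connected Lie group has no primitive classes of even degree, hence $\epsilon=0$.

Now let $T$ be a smooth variety with morphisms $x,x':T\to\hat U$ and $g:T\to\mathbf G$ such that $g$ carries the sequence of $x$ to that of $x'$. Then $x^*\Om-x'^*\Om$ is exact, hence zero by (b). If $x'$ is dominant, it follows that at a general point $dx'$ maps $\ker dx$ into the kernel of $\Om$, which is the radial direction. Applying this to the fibre product of $\hat U$ with itself over the set of orbits, we conclude that the $\mathbf G$-orbits of the sequences \eqref{seq} depend on $N-1$ parameters.

A sequence is determined up to $\Aut A$ by $\psi\in H^0(B^*)$, and up to $\Aut B$ by its class in $H^1(A)$. By Lemma \ref{family} both spaces have dimension $N$, and every direct summand of $B$, respectively $A$, contributes to them. If $A$ or $B$ were decomposable, rescaling the summands would leave at most $N-2$ parameters. So both are indecomposable. As their ranks are prime to $N$, they are stable.

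Since $A$ has smaller slope than $B$, we get $\dim\Hom(A,B)=\chi(A,B)=N$. The morphism $\phi(x)$ determines the orbit of \eqref{seq}, so the same count of parameters shows that $\phi$ is injective.
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
We have identified $X$ with $\P\Hom(A,B)$. For $x\notin D$ the cone of $\phi(x)$ is $\O_E$. For $x\in D$ the map $\phi(x)$ drops rank at some point of $E$. Then either it has a kernel or its cokernel has torsion, and in both cases the cone is decomposable.

The vectors $(\operatorname{rk},\deg)$ of $A$ and $B$ are $(m,-N)$ and $(m+1,-N)$. Their determinant is $N$ and their sum is divisible by $N$. The same is true for $(1,N)$ and $(-1,0)$. By \cite[\S4]{P} the two pairs lie in one $\operatorname{SL}_2(\Z)$-orbit. Hence a composition of Fourier transforms, shifts and tensorings with line bundles sends $A$ to a line bundle $L$ of degree $N$ and $B$ to $\O[1]$. This identifies $X$ with $\P\Ext^1(L,\O)$, and $D$ with the locus of extensions which are not simple.

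By \cite[Lemma 3.2]{P} this is the degeneracy locus of $q_{N,1}(E)$. Since $D$ is irreducible of degree $N$, it is also the degeneracy divisor. By Lemmas \ref{ext} and \ref{gor} the residues of the two symplectic forms are proportional. There are no non-zero holomorphic $2$-forms on $X$, so the forms themselves are proportional. The constant is absorbed by the trivialization of $\omega_E$.
\end{proof}

\section{Double points}\label{other}

It remains to exclude $\wt E_7$ and $\wt E_8$. We will reduce this to a statement in five variables.

Let $V=\C^5$ have coordinates $z_i$ of positive integer weights $w_i$ with no common divisor. Put $w=\sum w_i$ and $v=\sum w_iz_i\partial_i$.

\begin{lem}\label{five}
Let $\pi$ be a Poisson bivector on $V$ of weight $0$, and $h$ a polynomial of weight $w$ such that $i_{\pi^2}(dz_1\wedge\dots\wedge dz_5)=dh$. Assume that $D_V=(h=0)$ is normal, and that its singular locus $Z_V$ is an irreducible surface with simple elliptic transversal singularity. Assume also that $v(z)\in\im\pi(z)$ for all $z\in D_V$. Then the transversal singularity is $\wt E_6$.
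\end{lem}

\begin{proof}
Let $s>1$ divide one of the weights, and let $V_s\ne V$ be the subspace fixed by the $s$-th roots of unity. Along $V_s$ we have $\pi=\pi_s+\pi_s^\perp$, with $\pi_s$ tangent and $\pi_s^\perp$ normal to $V_s$. On $D_V\cap V_s$ we have $v\in\im\pi_s$, so $\pi_s$ has no zeros there except the origin.

We claim that $V_s\not\subset D_V$. Suppose the contrary. Then $\dim V_s\ne4$, since $D_V$ is irreducible and singular. If $\dim V_s\le2$, then $\pi_s$ clearly has a zero outside the origin. If $\dim V_s=3$, then $v\wedge\pi_s=0$, so $\pi_s=v\wedge\xi$ for a vector field $\xi$ of weight $0$. The flow of $\xi$ has a fixed point on the weighted projective plane, and this again gives a zero of $\pi_s$. The claim follows.

Thus $s$ divides $w$. At a general point of $V_s$ the kernel of $\pi$ is spanned by $dh$, so $\pi_s^\perp$ is non-degenerate. Hence $\dim V_s$ is odd, and the weights not divisible by $s$ split into pairs with sums divisible by $s$.

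Suppose that $\dim V_s=3$, and let $w'$ be the sum of the weights of $V_s$. Then $\pi_s$ corresponds to a $1$-form $\theta$ of weight $w'$, and $d(h|_{V_s})$ is a polynomial multiple of $\theta$. So the zeros of $\theta$ lie in $D_V$, and $\theta$ vanishes only at the origin. Write $h|_{V_s}=\prod g_i^{a_i}$ with distinct irreducible $g_i$. Up to a constant, $\theta=(\prod g_i)\sum a_i\,d\log g_i$, since neither side vanishes on a divisor. This form vanishes where two of the $g_i$ vanish. So there is only one factor, it has weight $w'$, and $w'$ divides $w$.

Now assume that the largest weight $s$ is greater than $1$. The smaller weights form pairs with sum $s$. The case $\dim V_s=3$ is impossible, as $3s\nmid4s$. So the weights are $s,a,s-a,b,s-b$, and $w=3s$. If $t=\gcd(a,s)>1$, then $\dim V_t=3$, which is impossible as $2s\nmid3s$. The same applies to $b$. Hence the four small weights are prime to $s$ and divide $3s$, so each is $1$ or $3$. The weights $(1,1,3,3,4)$ are excluded because $\dim V_3$ must be odd. We are left with $(1,1,1,1,2)$ and $(1,1,1,1,1)$. In both cases $\C^*$ acts freely on $D_V\setminus0$.

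The bivector $\pi$ has no zeros on $Z_V\setminus0$, so this surface is a symplectic leaf and $h$ is locally trivial along it. Let $\mu$ be the transversal Milnor number, and $e$ the degree of $\O(1)$ on the smooth curve $C=(Z_V\setminus0)/\C^*$. The partial derivatives of $h$ are the Pfaffians of $\pi$. Their Buchsbaum--Eisenbud resolution has generators in degrees $w-w_i$, $w+w_i$ and $2w$, which gives
$$\mu e=\frac{w^3-\sum w_i^3}{3\prod w_i}.$$
This number is $34$ in the first case and $40$ in the second. As $\mu\in\{8,9,10\}$, either $\mu=8$, or we have a quintic in $\P^4$ with singularity $\wt E_8$ at every point of a smooth curve $C$ of degree $4$.

In the latter case the quadratic part of $h$ along $C$ has a kernel of rank $2$ in the normal bundle. On this kernel the cubic part is well defined, and at every point it is the cube of a non-zero linear form. Hence $\O_C(5)$ is the cube of a line bundle. This is impossible, since its degree is $20$.
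\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $m=2$. Then $Z$ is a connected curve, and modular vector fields are tangent to it and have no zeros on it. So $Z$ is smooth and $D$ is locally trivial along $Z$. By \eqref{degree} we have $\mu\deg Z=40$, and the last paragraph of the above proof gives (iii).

Let $m\ge3$ and assume (ii). If $\si$ has generic rank $2k$ on an invariant subvariety, then by \eqref{transv} and (ii) this subvariety has dimension $2k+1$. The components of the singular locus of $Z$ are invariant, so they have codimension at least $2$ in $Z$. By Proposition \ref{lc}, $Z$ is normal and irreducible.

A general surface section of $Z$ has $H^1(\O)=0$, while its resolution has a holomorphic $1$-form by Lemma \ref{form}. So $Z$ has non-rational singularities along a subvariety $Y$ of codimension $5$ in $X$. By (a), $Y$ lies in an lc centre strictly contained in $Z$. This centre is invariant, so it has odd dimension and equals $Y$.

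{\it Step 1: a contracting vector field.} Over the general point of $Y$ there is an lc place $P$ of $(X,D)$ with centre $Y$ such that the general fibre of $P\to Y$ is of Fano type. It is obtained by perturbing $D$ so that only one of its lc places remains, and extracting that place (see the proof of \cite[Lemma 1]{Xu}). The general fibre is rationally connected \cite{Zh}. We regard $P$ as a divisor on a log resolution. By (b), $\Om$ is logarithmic there. It is non-degenerate as a logarithmic form at the general point of $P$, since $\Om^m$ has a pole along $P$.

A general plane meets $D$ in a smooth curve, so by (d) the weights of $H^2(U)$ are at most $3$. Hence the double residues of $\Om$ vanish, and its residue along $P$ is holomorphic. This residue therefore comes from $Y$. Near a general point $x\in Y$ write it as $-dy$, where $y$ is a holomorphic function on $X$.

If $u$ is a local equation of $P$, then $\xi_y$ and $u\partial_u$ agree along $P$ as logarithmic vector fields. So if a function $g$ has order $k$ along $P$, then $\xi_y(g)-kg$ has larger order. It follows that $\xi_y$ vanishes on $Y$ and acts on the conormal bundle of $Y$ with positive integer eigenvalues.

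{\it Step 2: the local model.} The rank of $\si$ at $x$ is $2m-6$. By Weinstein's splitting theorem we may pass to a $6$-dimensional transversal, in which $Y$ is a curve with coordinate $y$ and $\si(x)=0$. By the Poincar\'e--Dulac theorem with parameter $y$, there are coordinates $z_1,\dots,z_5,y$ in which the semisimple part of $\xi_y$ is a multiple of a field $v=\sum w_iz_i\partial_i$ as above. This field preserves $\si$. So $\si$ is polynomial in $z$, and its Pfaffian $h$ has weight $w$.

The form $i_v\Om$ is closed, so its residue $-\alpha(v)$ is constant. It is zero by Lemma \ref{form}, because $v(x)=0$. Hence $v$ is the Hamiltonian field of a $v$-invariant function, that is, of a function of $y$. This function has non-zero differential at $x$, since $\si(x)=0$ and $v$ has non-zero linear part. We take it as the new $y$.

The field $\nu=\xi_{\log h}$ commutes with $v$ and satisfies $\nu(y)=-w$. Using its flow we may change the $z_i$, keeping their weights, so that $\nu=-w\partial_y$. Then
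$$\si=\pi\pm\partial_y\wedge v,$$
where $\pi$ and $h$ depend only on $z$. The bivector $\pi$ is Poisson, $\pi(dh)=0$, and $v\wedge\pi^2$ is a non-zero constant multiple of $h\,\partial_1\wedge\dots\wedge\partial_5$. So after rescaling $h$ we have $i_{\pi^2}(dz_1\wedge\dots\wedge dz_5)=dh$.

Condition \eqref{transv} says that at each point of $D$ the kernel of $\si$ contains a covector not vanishing on $\partial_y$. This gives $v\in\im\pi$ on $D_V$. The hypersurface $D_V$ is normal, and $Z_V$ is irreducible because $Z$ is normal. By Lemma \ref{five} the transversal singularity of $D$ along $Z$ is $\wt E_6$. Thus $D$ has multiplicity at least $3$ everywhere on $Z$, which is (iii).
\end{proof}

\end{document}
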